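\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\w}{{\underline{w}}}
\newcommand{\ueta}{{\underline{\eta}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Bw}{\mathcal{B}_{(C,\w)}}
\newcommand{\Uw}{\mathcal{U}^{\mathrm{st}}_{(C,\w)}}
\newcommand{\one}{\cdot\underline{1}}

\numberwithin{equation}{section}

\begin{document}

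\title[Brill-Noether loci on curves of compact type]{Brill-Noether loci of small slope on curves of compact type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brivio and Favale on components of the expected dimension in higher-rank Brill-Noether loci of curves of compact type. The proof uses neither coherent systems nor the non-emptiness theorem for smooth curves, and it also settles their conjecture. In addition, we correct one case of their description of locally free sheaves of small slope as BGN extensions.
\end{abstract}

\maketitle

\section*{Introduction}

Higher-rank Brill-Noether theory studies the stable bundles of rank $r$ and degree $d$ on a curve which have $k$ independent sections. On a smooth curve of genus $g\geq 2$, the range $0\leq d\leq r$ was settled by Brambila-Paz, Grzegorczyk and Newstead \cite{BGN97}. For $r\geq 2$ and $k\geq 1$, such bundles exist exactly when $d>0$, $r\leq d+(r-k)g$ and $(d,k)\neq(r,r)$. Each of them is an extension
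$$0\to \cO^k\to E\to F\to 0$$
whose $k$ classes in $H^1(F^*)$ are linearly independent, now called a \emph{BGN extension}. Irreducible nodal curves were treated by Bhosle \cite{Bho07}.
\medskip

On a reducible nodal curve $C$, stability depends on a polarization $\w$. Brivio and Favale \cite{BF} studied the locus $\Bw(r\one,d,k)$ of $\w$-stable sheaves with rank $r$ on each component, degree $d$ and at least $k$ independent sections. If $p$ is the arithmetic genus of $C$, its expected dimension is
$$\beta_C(r,d,k)=r^2(p-1)+1-k\bigl(k-d+r(p-1)\bigr).$$
Their main existence result, \cite[Theorem 4.5]{BF}, gives a component of this dimension on certain curves of compact type, for $\w$ close to the canonical polarization $\ueta$.\footnote{Statements and numbering of \cite{BF} refer to the arXiv version.} The purpose of this paper is to give a simpler proof, which yields the following stronger statement.

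\begin{theorem*}[Theorem \ref{THM:main}]
Let $C$ be a curve of compact type with $\gamma\geq 2$ smooth components of genera $g_i\geq 2$. Let $s,k,d$ be integers with $s\geq 2(\gamma-1)$ and $1\leq k\leq 1+s(g_i-1)$ for all $i$. Assume that either
\begin{enumerate}[(i)]
\item $\gamma\leq d\leq s$, or
\item $\gamma\leq d\leq s\gamma$ and, with $n=\lfloor d/\gamma\rfloor$, all indices $i$ but at most one satisfy
$$n+1-\frac{s}{2(\gamma-1)}<\eta_id<n+\frac{s}{2(\gamma-1)}.$$
\end{enumerate}
Then, for all $\w$ in a neighborhood of $\ueta$, the locus $\Bw((s+k)\one,d,k)$ is non-empty and has an irreducible component of dimension $\beta_C(s+k,d,k)$.
\end{theorem*}

In \cite{BF}, case (i) is proved for chains, for combs, and under additional numerical assumptions. Non-emptiness on an arbitrary curve of compact type, for a smaller range of $k$, is \cite[Conjecture 4.6]{BF}. Remark \ref{REM:compare} compares the hypotheses. We also recover \cite[Theorem 3.6]{BF}, which treats arbitrary good polarizations and describes the component as a Grassmannian fibration.
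\medskip

The proof in \cite{BF} starts from a general coherent system on $C$ and shows that its restrictions are general. It depends on the moduli spaces of coherent systems on nodal and on smooth curves \cite{BF22,BG02}, on the main theorems of \cite{BGN97} and \cite{Tei91}, and on a case-by-case search for a multidegree. The proof given here has three steps.
\begin{itemize}
\item We construct one stable BGN extension on each component. A first-order deformation argument and the single line \eqref{EQ:contradiction} take the place of the parameter count and the numerical analysis of \cite[\S\S 5--6]{BGN97}.
\item We glue these extensions so that their sections match. The extensions of the resulting kind form an open subset of the Brill-Noether locus, whose dimension can be read off.
\item In case (i), we put degree $1$ on every component except a centroid of the dual tree. This works for all trees at once.
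\end{itemize}
The only external results needed are foundational ones, together with the facts (F1) and (F2) on moduli of bundles stated in Section \ref{SEC:prelim}.
\medskip

Several ingredients come from earlier work. Lemma \ref{LEM:glue} is the stability criterion of Teixidor i Bigas \cite{Tei91}, which we reprove. The destabilizing quotient in Section \ref{SEC:smooth} and the inequalities \eqref{EQ:slopes} and \eqref{EQ:sections} are those of \cite[\S 5]{BGN97}. The principle that subbundles of a general bundle deform with it is familiar from work of Hirschowitz and Laumon \cite{Hir88,Lau88}. The Grassmannian fibration appears in \cite{BGN97,BF22}. Both multidegrees of Section \ref{SEC:degrees} occur in \cite{BF}. What we add there is the choice of the distinguished component, which is Jordan's centroid of a tree, or a semicentral component in the sense of Coelho and Pacini \cite{CP10}.
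\medskip

The other result highlighted in \cite{BF}, Theorem 3.1 there, asserts that locally free sheaves of small slope in the Brill-Noether locus are BGN extensions, under either of two hypotheses. Under the first one, $0\leq d\leq r$, the assertion is false (Example \ref{EX:counter}). In Theorem \ref{THM:structure} we prove the second case as stated, and the first with a necessary additional assumption. The existence theorem does not depend on this.

\section{Notation and preliminaries}
\label{SEC:prelim}

\subsection{Polarized nodal curves}
We work over $\bC$. Throughout, $C$ is a connected projective nodal curve of arithmetic genus $p$, with $\gamma\geq 2$ smooth components $C_i$ of genera $g_i\geq 2$. It is \emph{of compact type} if its dual graph is a tree. In that case each node divides $C$ into two connected subcurves, called \emph{tails}.

A \emph{polarization} is a vector $\w=(w_i)$ of positive rational numbers with sum $1$. For a coherent sheaf $G$ of generic rank $r_i$ on $C_i$, put
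$$\rk_\w G=\sum_i w_ir_i,\qquad \deg_\w G=\chi(G)-\rk_\w(G)\,\chi(\cO_C).$$
A sheaf of depth one (that is, pure of dimension one) is \emph{$\w$-stable} if all its non-zero proper subsheaves have smaller slope $\deg_\w/\rk_\w$. If $E$ is a vector bundle, we write $E_i=E|_{C_i}$. Its \emph{multidegree} is $(\deg E_i)$, and $\deg_\w E=\sum\deg E_i$.

For a subcurve $A$, we write $w_A$ and $d_A$ for the sums of the $w_i$ and of given integers $d_i$ over the components of $A$. We set
$$\Delta_\w(A)=\deg_\w\cO_A=\chi(\cO_A)-w_A\chi(\cO_C).$$
A polarization is \emph{good} \cite{BFPol} if the $\w$-degree of each depth one sheaf is at least the sum of the degrees of its restrictions modulo torsion, with equality only for vector bundles. We use only the immediate consequence $\Delta_\w(A)\geq 0$.

The \emph{canonical polarization} is given by $\eta_i=\deg(\omega_C|_{C_i})/(2p-2)$. A tail $A$ has $\eta_A=(2p_a(A)-1)/(2p-2)$, and hence
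\begin{equation}
\label{EQ:half}
\Delta_\ueta(A)=1/2.
\end{equation}

\subsection{Stable sheaves and their moduli spaces}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Stability is open in families and stable sheaves are simple. The $\w$-stable sheaves of rank $r$ on each component and $\w$-degree $d$ have a coarse moduli space $\Uw(r\one,d)$. It is the base of a principal $\mathrm{PGL}$-bundle whose total space is open in a Quot scheme. At a vector bundle $E$ it is smooth, with tangent space $H^1(\cEnd E)$ of dimension $r^2(p-1)+1$. See \cite{Ses} and \cite[\S\S 4.3, 4.5]{HL}.
\item[(F2)] On a smooth curve of genus at least $2$, the analogous open subset of a Quot scheme, which parametrizes all stable bundles of given rank and degree, is smooth and irreducible. Its tangent vectors induce all first-order deformations of these bundles \cite{Ses}. Every vector bundle is a specialization of stable ones \cite[Proposition 2.6]{NR75}.
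\end{enumerate}
For $k\geq 1$, the Brill-Noether locus is the closed subset
$$\Bw(r\one,d,k)=\{[E]\in\Uw(r\one,d)\mid h^0(E)\geq k\}.$$
We give it the reduced structure; see Remark \ref{REM:scheme} for the determinantal one.

\begin{lemma}[Teixidor i Bigas]
\label{LEM:glue}
Let $C$ be of compact type and let $E$ be a vector bundle of rank $r$, multidegree $(d_i)$ and degree $d$. Assume that all the $E_i$ are semistable, that at least one is stable, and that
\begin{equation}
\tag{$\star_r$}
d_A-w_Ad+r\Delta_\w(A)>0\qquad\text{for every tail } A.
\end{equation}
Then $E$ is $\w$-stable.
\end{lemma}

\begin{proof}
The function $\theta(G)=\chi(G)-\rk_\w(G)\chi(E)/r$ is additive, vanishes on $E$, and is the length on sheaves with finite support. We must show that it is negative on the non-zero proper subsheaves of $E$.

The left side of $(\star_r)$ is $\theta(E|_A)$. For a node $C_i\cap C_j$, put $\lambda_{ij}=\theta(E|_A)/r>0$, where $A$ is the tail at this node containing $C_i$. Separating the two branches at a node increases $\theta(E)$ by $r$. Doing so at one node, and then at all nodes of $C_i$, gives
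$$\lambda_{ij}+\lambda_{ji}=1,\qquad \theta(E_i)=r\sum_j(1-\lambda_{ji})=r\sum_j\lambda_{ij},$$
where $j$ runs over the neighbors of $i$.

Let $G\subseteq E$, and let $G_i\subseteq E_i$ be the saturation of its image, of rank $r_i$. Semistability gives $\theta(G_i)\leq r_i\theta(E_i)/r$. At a node $x\in C_i\cap C_j$, the cokernel of $G\hookrightarrow\bigoplus G_i$ maps onto the subspace $G_i|_x+G_j|_x$ of the fiber $E|_x$, by taking the difference of the two values. So its length at $x$ is at least $\max(r_i,r_j)$, and
$$\theta(G)\leq\sum_{\text{nodes}}\bigl(\lambda_{ij}r_i+\lambda_{ji}r_j-\max(r_i,r_j)\bigr)\leq 0.$$
If $\theta(G)=0$, all the $r_i$ are equal. Their value is $0$ or $r$, since some $E_i$ is stable. In the first case $G=0$. In the second $E/G$ has length $-\theta(G)=0$.
\end{proof}

\section{Stable BGN extensions on smooth curves}
\label{SEC:smooth}

In this section we construct the bundles to be glued. As usual, $\mu$ denotes the slope.

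\begin{proposition}
\label{PROP:smooth}
On a smooth curve of genus $g\geq 2$, let $0<d\leq s$ and $1\leq k\leq d+s(g-1)$. There is an exact sequence
\begin{equation}
\label{EQ:ext}
0\to\cO^k\to E\to F\to 0
\end{equation}
in which $E$ and $F$ are stable bundles, $F$ has rank $s$ and degree $d$, and $H^0(F)=0$.
\end{proposition}

\begin{proof}
A sum of $d$ general line bundles of degree $1$ and $s-d$ of degree $0$ has no sections. So the stable bundles $F$ without sections form a non-empty open subset $T$ of the parameter space in (F2). They have $H^0(F^*)=0$, so the spaces $H^1(F^*)$ form a vector bundle on $T$ of rank $d+s(g-1)\geq k$. Let $S$ be the smooth irreducible variety of linearly independent $k$-tuples in its fibers.

The variety $S$ carries a family of extensions \eqref{EQ:ext}. Each has $H^0(E^*)=0$, because the connecting map $\bC^k\to H^1(F^*)$ of the dual sequence is injective. Every first-order deformation of \eqref{EQ:ext} with constant kernel $\cO^k$ comes from a tangent vector to $S$: the deformation of $F$ comes from $T$, and the deformed extension classes give the lift to $S$. We show that $E$ is stable at a very general point of $S$.
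\medskip

{\bf Claim.} \emph{At a very general point of $S$, for every subbundle $G\subset E$ with quotient $Q$, the natural map $H^1(\cHom(F,E))\to H^1(\cHom(G,Q))$ is zero.}
\smallskip

The relative Quot scheme of the family of bundles $E$ is a countable union of smooth locally closed subvarieties. By generic smoothness, each of them is smooth (possibly empty) over a dense open subset of $S$. At a point of all these open subsets, every $G$ therefore extends along every tangent vector to $S$.

Now let $(\phi_{ab})$ be a \v{C}ech cocycle with values in $\cHom(F,E)\subset\cEnd E$. Regluing $E\otimes\bC[\epsilon]$ by $1+\epsilon\phi_{ab}$, where $\epsilon^2=0$, deforms \eqref{EQ:ext} with constant kernel. The image of $(\phi_{ab})$ in $H^1(\cHom(G,Q))$ is the obstruction to extending $G$ to this deformation, so it vanishes. This proves the claim.
\medskip

Suppose that $E$ is as in the claim and is not stable. Let $Q=E/G$ be a quotient bundle of least positive rank with $\mu(Q)\leq\mu(E)$. Then $G\neq 0$ and $Q$ is stable. Since $\mu(Q)\leq d/(s+k)<1$, no $\cO(x)$ embeds in $Q$. Hence non-zero sections of $Q$ vanish nowhere, and $H^0(Q)\otimes\cO$ is a subbundle of $Q$. In particular, the map $\cO^k\to Q$ has kernel $\cO^l$ for some $l\geq 0$, and its image is a subbundle $\cO^{k-l}$. We obtain an exact sequence of vector bundles
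$$0\to G'\to F\to Q'\to 0,\qquad G'=G/\cO^l,\quad Q'=Q/\cO^{k-l}.$$
Put
$$t=\rk G',\quad u=\rk Q',\quad q=\rk Q,\quad e=\deg G,\quad f=\deg Q,\quad m=h^0(Q).$$
Here $t>0$ because $\deg G'=e>0$, and $u>0$ because $H^0(Q^*)\subseteq H^0(E^*)=0$. The inequality $\mu(Q)\leq\mu(G)$ and the stability of $F$ give
\begin{equation}
\label{EQ:slopes}
(t+l)f\leq qe,\qquad ue<tf.
\end{equation}
Thus $f>0$ and $luf\leq que<tqf$, so that $lu<tq$. Moreover $Q^*$ maps onto $\cO^m$, so $mg\leq h^1(Q^*)=f+q(g-1)$. Since $m\geq k-l=q-u$, this gives
\begin{equation}
\label{EQ:sections}
m\leq f+(q-m)(g-1)\leq f+u(g-1).
\end{equation}

The map in the claim factors as
$$H^1(\cHom(F,E))\to H^1(\cHom(G',Q))\to H^1(\cHom(G,Q)).$$
The first arrow is onto, since it comes from a surjection of sheaves on a curve. So the second is zero. Its kernel is a quotient of $\Hom(\cO^l,Q)$, which has dimension $lm$. Riemann-Roch and the inequalities above now give
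\begin{equation}
\label{EQ:contradiction}
lm\ \geq\ h^1(\cHom(G',Q))\ \geq\ tq(g-1)+(qe-tf)\ >\ lu(g-1)+lf\ \geq\ lm,
\end{equation}
a contradiction.
\end{proof}

\section{Brill-Noether loci of small slope on nodal curves}
\label{SEC:loci}

We first determine when a bundle of small slope is a BGN extension. The reader interested only in existence can go directly to Subsection \ref{SUBSEC:glue}. The next statement is \cite[Theorem 3.1]{BF}, with a condition on $V$ added in (a). That condition is necessary for $V\otimes\cO_C\to E$ to be injective. Here $C$ need not be of compact type.

\begin{theorem}
\label{THM:structure}
Let $\w$ be good, let $E$ be a $\w$-stable vector bundle of rank $r\geq 2$ and degree $d$, and let $V\subseteq H^0(E)$ have dimension $k\geq 1$. Assume that either
\begin{enumerate}[(a)]
\item $d\leq r$ and no non-zero element of $V$ vanishes identically on a component, or
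\item each $E_i$ is stable of degree at most $r$.
\end{enumerate}
Then $d>0$ and $k<r\leq d+(r-k)p$, and $V\otimes\cO_C\to E$ makes $E$ a BGN extension of a vector bundle of rank $r-k$.
\end{theorem}

\begin{proof}
We show that a non-zero $\sigma\in V$ has no zeros. In case (a), a zero at $x$ would extend $\sigma$ to an injection $\cO'\to E$. Here $\cO'=\cO_C(x)$ if $x$ is smooth, and $\cO'$ is the direct image of the structure sheaf of the partial normalization at $x$ if $x$ is a node. This contradicts stability, as $\cO'$ has $\w$-rank $1$ and $\w$-degree $1$. In case (b), no $\cO_{C_i}(x)$ embeds in $E_i$. So $\sigma$ vanishes everywhere or nowhere on each component, and hence nowhere, because $C$ is connected.

Thus $V\otimes\cO_C$ is a subbundle of $E$; call the quotient $F$. Stability gives $d>0$, whence $k<r$. The $k$ extension classes are independent, since otherwise $\cO_C$ would be a direct summand of $E$. Finally, let $I\subseteq\cO_C$ be an ideal. Modulo torsion, $\cO_C/I$ is $\cO_A$ for a possibly empty subcurve $A$, so $\deg_\w I\leq-\Delta_\w(A)\leq 0$. By stability, no non-zero $I$ is a quotient of $E$. Hence $H^0(F^*)\subseteq H^0(E^*)=0$ and $k\leq h^1(F^*)=d+(r-k)(p-1)$, which is the required bound.
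\end{proof}

\begin{example}
\label{EX:counter}
Let $C=C_1\cup C_2$ have a single node $x$, with $g_1>g_2$. Use the canonical polarization, which is good \cite[Proposition 2.8]{BFPol}. Glue $E_1=\cO_{C_1}(x)^{\oplus 2}$ to a stable bundle $E_2$ of rank $2$ and degree $0$. The resulting bundle $E$ has $r=d=2$. Condition $(\star_2)$ reads $3-2\eta_1>0$ and $1-2\eta_2>0$. It holds since $\eta_2<1/2$, so $E$ is $\ueta$-stable by Lemma \ref{LEM:glue}.

As $H^0(E_2)=0$, we have $H^0(E)=H^0(E_1(-x))=\bC^2$. So the conclusion $k<r$ fails for $k=2$. All sections vanish on $C_2$, so $E$ is not a BGN extension for $k=1$ either. Therefore the hypothesis $0\leq d\leq r$ of \cite[Theorem 3.1(a)]{BF} is not sufficient.
\end{example}

\subsection{Constructing irreducible components by gluing}
\label{SUBSEC:glue}

Let $C$ be of compact type, and let $(d_i)$ be a multidegree of total degree $d$ satisfying $(\star_s)$. By Lemma \ref{LEM:glue}, the vector bundles of rank $s$ and multidegree $(d_i)$ with stable restrictions form an open subset of $\Uw(s\one,d)$. This subset is irreducible, since it is the image of the space of gluing data, a bundle with fiber $\mathrm{GL}_s^{\gamma-1}$ over a product of the varieties in (F2). Its closure is an irreducible component $X_{d_1,\dots,d_\gamma}$.

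These are the components considered in \cite{BF}, where $(\star_s)$ is written as one two-sided inequality for each node. So the next result contains \cite[Theorem 3.6]{BF}.

\begin{theorem}
\label{THM:component}
Let $C$ be of compact type, and assume that $\Delta_\w(A)\geq 0$ for all tails $A$, as is the case when $\w$ is good. Let $(d_i)$ satisfy $(\star_s)$ and
$$0<d_i\leq s,\qquad 1\leq k\leq d_i+s(g_i-1)\qquad\text{for all } i.$$
Put $r=s+k$. Then $\Bw(r\one,d,k)$ has an irreducible component of dimension $\beta_C(r,d,k)$, which is birational to a Grassmannian fibration over $X_{d_1,\dots,d_\gamma}$.
\end{theorem}

\begin{proof}
Let $X\subseteq X_{d_1,\dots,d_\gamma}$ be the open set of vector bundles $F$ with stable restrictions and $H^0(F)=0$. Let $Z\subseteq\Bw(r\one,d,k)$ be the set of those $E$ which fit into an exact sequence
\begin{equation}
\label{EQ:extC}
0\to\cO_C^k\to E\to F\to 0,\qquad [F]\in X.
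\end{equation}

\emph{$Z$ is non-empty.} On each $C_i$, take a sequence $0\to\cO_{C_i}^k\to E_i\to F_i\to 0$ of degree $d_i$ from Proposition \ref{PROP:smooth}. At each node, identify the fibers of $E_i$ and $E_j$ by any isomorphism which is the identity on $\bC^k$. We get a bundle $E\supset\cO_C^k$ whose quotient $F$ restricts to the $F_i$, so $[F]\in X$. Since $\Delta_\w(A)\geq 0$, condition $(\star_s)$ implies $(\star_r)$. Hence $E$ is $\w$-stable by Lemma \ref{LEM:glue}.
\smallskip

\emph{$Z$ is open in $\Bw(r\one,d,k)$.} It is defined by the following conditions: $E$ is locally free, $h^0(E)=k$, the evaluation map $H^0(E)\otimes\cO_C\to E$ is injective on all fibers, and its cokernel lies in $X$. The first two are open on the Brill-Noether locus. Where they hold, the spaces $H^0(E)$ form a vector bundle in any family with reduced base, so the last two are open as well.
\smallskip

\emph{$Z$ is irreducible of dimension $\beta_C(r,d,k)$.} For $[F]\in X$ we have $H^0(F^*)\subseteq\bigoplus H^0(F_i^*)=0$, so $h^1(F^*)=d+s(p-1)$. Let $Y\to X$ be the fibration with fibers $\Gr(k,H^1(F^*))$. It is obtained by descent from the Quot scheme in (F1), as scalars act trivially on Grassmannians. It is irreducible, and
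$$\dim Y=s^2(p-1)+1+k\bigl(d+s(p-1)-k\bigr)=\beta_C(r,d,k).$$
A point $(F,\Lambda)$ of $Y$ defines an extension $E$ of $F$ by $\Lambda^*\otimes\cO_C$. On the open set $Y^\circ$ where $E$ is $\w$-stable, this gives a morphism $Y^\circ\to Z$. It is surjective: a stable $E$ has no summand $\cO_C$, so the classes of \eqref{EQ:extC} are independent. It is injective: $F$ is the cokernel of the evaluation map of $E$, and $\Lambda$ is the span of the resulting extension classes. Thus $Z$ is irreducible and, as we are in characteristic zero, birational to $Y$.

The closure of $Z$ is the required component.
\end{proof}

\begin{remark}
\label{REM:scheme}
The determinantal scheme structure of the Brill-Noether locus is smooth along $Z$, as in \cite[Theorem 4.4]{BGN97}. Indeed, its tangent space at $E$ is the kernel of $H^1(\cEnd E)\to H^1(\cHom(\cO_C^k,E))$. This map comes from a surjection of sheaves, so its kernel has dimension $h^1(\cEnd E)-kh^1(E)=\beta_C(r,d,k)$.
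\end{remark}

\section{Multidegrees with small slopes}
\label{SEC:degrees}

It remains to choose the multidegree.

\begin{theorem}
\label{THM:main}
Let $C$ be of compact type. Let $s,k,d$ be integers with $s\geq 2(\gamma-1)$ and $1\leq k\leq 1+s(g_i-1)$ for all $i$. Assume that either
\begin{enumerate}[(i)]
\item $\gamma\leq d\leq s$, or
\item $\gamma\leq d\leq s\gamma$ and, with $n=\lfloor d/\gamma\rfloor$, all indices $i$ but at most one satisfy
$$n+1-\frac{s}{2(\gamma-1)}<\eta_id<n+\frac{s}{2(\gamma-1)}.$$
\end{enumerate}
Then, for all $\w$ in a neighborhood of $\ueta$, the locus $\Bw((s+k)\one,d,k)$ is non-empty and has an irreducible component of dimension $\beta_C(s+k,d,k)$.
\end{theorem}

\begin{proof}
It suffices to find a component $D$ of $C$ and integers $1\leq d_i\leq s$ with sum $d$ such that
\begin{equation}
\label{EQ:balanced}
|d_A-\eta_Ad|<s/2\qquad\text{for every tail $A$ not containing $D$.}
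\end{equation}
Indeed, passing to the complementary tail changes the sign of $d_A-\eta_Ad$, so \eqref{EQ:half} and \eqref{EQ:balanced} give $(\star_s)$ for $\ueta$. The finitely many strict inequalities $(\star_s)$ and $\Delta_\w(A)>0$ then hold for $\w$ near $\ueta$, and Theorem \ref{THM:component} applies.
\smallskip

(i) At each node choose a tail $A$ with $\eta_A\leq 1/2$, and mark the component of $A$ through that node. There are only $\gamma-1$ nodes, so some component $D$ is unmarked. Every tail $A$ not containing $D$ lies in a tail chosen at a node of $D$, and so has $\eta_A\leq 1/2$. Give degree $d-\gamma+1$ to $D$ and degree $1$ to all other components. For these tails,
$$0<d_A\leq\gamma-1\leq s/2\qquad\text{and}\qquad 0<\eta_Ad\leq s/2,$$
which gives \eqref{EQ:balanced}.
\smallskip

(ii) Let $D$ be the exceptional component, or any component if there is none. Choose $d_i\in\{\lfloor d/\gamma\rfloor,\lceil d/\gamma\rceil\}$ with sum $d$, so that $1\leq d_i\leq s$. For $C_i\neq D$ we have $|d_i-\eta_id|<s/(2(\gamma-1))$. Adding at most $\gamma-1$ of these inequalities gives \eqref{EQ:balanced}.
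\end{proof}

\begin{remark}
\label{REM:compare}
In \cite[Theorem 4.5]{BF} the bound on $k$ is the same, and one of the following is assumed:
\begin{enumerate}[(a)]
\item $\gamma\leq d\leq s/2+1$;
\item $s\geq 2(\gamma-1)$, $s/2+1<d\leq s$, and $\eta_id\geq s/2$ for some $i$;
\item $s\geq 2(\gamma-1)$, $s/2+1<d\leq s\gamma$, and the displayed inequalities of (ii) hold for all indices but at most one;
\item $s\geq 2(\gamma-1)$, $\gamma\leq d\leq s$, and $C$ is a chain or a comb.
\end{enumerate}
In (a) we have $s\geq 2(\gamma-1)\geq 2$, and so $d\leq s$. In (b) and (c) we have $d>s/2+1\geq\gamma$. Hence (a), (b) and (d) fall under (i), and (c) falls under (ii).

Finally, \cite[Conjecture 4.6]{BF} predicts non-emptiness near $\ueta$ when $s\geq 2(\gamma-1)$, $\gamma\leq d\leq s$ and $kg_i\leq 1+s(g_i-1)$ for all $i$. Since $k\leq kg_i$, this follows from case (i).
\end{remark}

\end{document}
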